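\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\WRP}{\mathsf{WRP}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\NC}{\mathsf{NC}^1}
\newcommand{\FNC}{\mathsf{FNC}^1}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\bounce}{bounce}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\hi}{hi}

\title{Swapping Area and Dinv Takes Exactly Three Layers:\\
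Compositions of Weighted-Rank Polyregular Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weighted-rank polyregular maps ($\WRP$) model word transformations that, like
Haglund's zeta map, end with one global sort. Baek, Hwang, La, and Yang proved
that no such map, bijective or not, exchanges area and dinv on Dyck paths while
preserving semilength. We determine what happens when these maps are composed:
a composite of $k$ of them can perform the exchange if and only if $k\ge3$.

Two layers fail even approximately, with an error of order $n^2$ in every
large semilength $n$. The same holds for any number of layers whose
intermediate words have subquadratic length, and for area and bounce. The
obstruction is that a polygonal limit shape of the outputs has rational flat
length, whereas an exchange forces the length $\sqrt3$ or $2-\sqrt3$. These
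composites cannot invert the zeta map either. On the positive side, the
hierarchy collapses at its third level, which consists of the uniform $\NC$
maps, and we construct an exchange in that class. It is not a bijection.
Excluding three-layer bijections would separate $\NC$ from $\mathsf P$.
\end{abstract}

\section{Introduction}

\paragraph{Exchanging statistics in several stages.}
A map that carries one combinatorial statistic to another is also an
algorithm, and one may ask how simple that algorithm can be. Let $\D_n$ be the
set of Dyck paths of semilength $n$, written as words over $\{U,D\}$. The
$q,t$-Catalan polynomial
\[
 C_n(q,t)=\sum_{P\in\D_n}q^{\dinv(P)}t^{\area(P)}
         =\sum_{P\in\D_n}q^{\area(P)}t^{\bounce(P)}
\]
is symmetric in $q$ and $t$~\cite{GH,Haglund}. Call a map $F$ an
\emph{area--dinv swap} if it sends each $\D_n$ into itself and satisfies
\[
 \area(F(P))=\dinv(P),\qquad \dinv(F(P))=\area(P).
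\]
Bijectivity is not required. Area--bounce swaps are defined in the same way.

Baek, Hwang, La, and Yang~\cite{BHLY} introduced the class $\WRP$ of
weighted-rank polyregular maps. It contains the zeta map $\zeta$, which matches
the two sums above. Their central theorem says that it contains no area--dinv
swap~\cite[Theorem~1.3]{BHLY}. Combinatorial maps are often built in several
stages, however, and $\WRP$ is not closed under composition. The theorem
therefore leaves open whether a few such maps in succession could give a swap.

\paragraph{Computational models and main results.}
A \emph{pipeline} with $k$ \emph{layers} is a composite
$T_k\circ\cdots\circ T_1$ of $\WRP$ maps. Write $\WRP^k$ for the class of these
composites. Our main theorem settles the question for every $k$.

\begin{theorem}[Exactly three layers]\label{thm:main}
The class $\WRP^k$ contains an area--dinv swap if and only if $k\ge3$.
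\end{theorem}

The lower bound holds in a stronger form. Call a pipeline \emph{thin} if, for
each $i\le k-2$, the output of its $i$th layer has length $o(n^2)$, uniformly
over inputs in $\D_n$. The word passed to the last layer is unrestricted. Every
pipeline with at most two layers is thin. So is every pipeline of arity-one
maps, such as a composite of any number of sweep maps and two-way finite-state
transductions.

\begin{theorem}[No thin approximate swap]\label{thm:lower}
Let $T$ be a thin pipeline that sends each $\D_n$ into itself, and let $\stat$
be $\dinv$ or $\bounce$. There is a $\delta>0$ such that, for every
sufficiently large $n$, some $P\in\D_n$ satisfies
\[
 |\area(T(P))-\stat(P)|+|\stat(T(P))-\area(P)|\ge\delta n^2.
\]
\end{theorem}

The order $n^2$ is the largest possible, because the statistics lie between
$0$ and $\binom n2$. The upper bound rests on a description of all the higher
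levels. Let $\FNC$ be the class of word-to-word maps that are computable in
uniform $\NC$ and fix the empty word.

\begin{theorem}[The layer hierarchy]\label{thm:hierarchy}
We have
\[
 \WRP\subsetneq\WRP^2\subsetneq\WRP^3=\WRP^4=\cdots=\FNC .
\]
Every map in $\FNC$ has the form $g\circ\zeta\circ f$, where $f$ and $g$ are
polyregular and $f$ outputs only Dyck paths.
\end{theorem}

Thus only one of the three layers has to sort, and that layer can be $\zeta$
itself. Our last result extends \cite[Theorem~1.4]{BHLY} from one layer to thin
pipelines.

\begin{theorem}[Inverse zeta is not thin]\label{thm:inverse}
No thin pipeline realises $\zeta^{-1}$. In particular, no map in $\WRP^2$ does.
\end{theorem}

With successive rank sorts understood as composites of $\WRP$ maps,
Theorems~\ref{thm:hierarchy} and~\ref{thm:inverse} answer both parts of open
problem~(1) in \cite[Section~11]{BHLY}. Theorem~\ref{thm:lower} answers open
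problem~(3), on area and bounce. We do not decide whether $\WRP^3$ contains a
\emph{bijective} swap. A negative answer would imply $\NC\ne\mathsf P$
(Proposition~\ref{prop:barrier}).

\paragraph{Proof idea for the lower bound.}
The one-layer proof shows that certain counts in the output are semilinear. A
second layer can sort by polynomial keys, so semilinearity is lost. What
survives is that, on simple inputs, the output is a merge of boundedly many
polynomial sequences with rational coefficients. After rescaling, the output
paths are described by sums of roots of equations $R(x)=v$. Averaging these
roots over their conjugates shows that, if the limit shape is polygonal, its
horizontal pieces have rational total length. On the input
$U^{\lfloor n/2\rfloor}(UD)^{\lceil n/2\rceil}D^{\lfloor n/2\rfloor}$, even an
approximate swap must produce a trapezium whose top side has length $\sqrt3$.

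\paragraph{Relation to previous work.}
The model, the use of Presburger counting, and the test inputs
$U^a(UD)^bD^a$ come from~\cite{BHLY}. So does the idea of forcing the output
through the equality case of $\area+\dinv\le\binom n2$. The collapse uses the
logical description of $\NC$ by Barrington, Immerman, and
Straubing~\cite{BIS}. Section~\ref{sec:related} gives further comparisons.

\paragraph{Outline.}
Sections~\ref{sec:dyck} and~\ref{sec:models} fix notation.
Section~\ref{sec:collapse} proves the collapse, and Section~\ref{sec:swap}
constructs the swap. Section~\ref{sec:keys} describes the outputs of thin
pipelines. Sections~\ref{sec:shape} and~\ref{sec:inverse} deduce the two lower
bounds.

\section{Dyck paths, statistics, and the zeta map}\label{sec:dyck}

The \emph{height} of a word over $\{U,D\}$ is its number of $U$'s minus its
number of $D$'s. The set $\D_n$ consists of the words of length $2n$ and height
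$0$ with no prefix of negative height. The \emph{area sequence}
$(a_1,\ldots,a_n)$ of $P\in\D_n$ lists the heights at which its $U$-steps start.
Area sequences are the sequences in $\N$ with $a_1=0$ and $a_{i+1}\le a_i+1$.
We put
\[
 \area(P)=\sum_i a_i,\qquad
 \dinv(P)=|\{(i,j):i<j,\ a_i-a_j\in\{0,1\}\}|.
\]
The values in a nonempty area sequence are $0,\ldots,\ell-1$ for some $\ell$,
and we write $\alpha_r$ for the multiplicity of $r$. The first occurrence of a
value is a \emph{record}, and all other entries are \emph{repeats}. The records
appear in increasing order.

The word $\zeta(P)$ is a concatenation of blocks, one for each \emph{level}
$r=0,\ldots,\ell$. The block at level $r$ is obtained from the area sequence by
replacing each $r$ with $U$, replacing each $r-1$ with $D$, and deleting
everything else. The map $\zeta$ is a bijection of each $\D_n$,
and~\cite{Haglund}
\begin{equation}\label{eq:zeta}
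 \area(\zeta(P))=\dinv(P),\qquad \bounce(\zeta(P))=\area(P).
\end{equation}
We need no other property of bounce.

\section{Models of word-to-word computation}\label{sec:models}

All alphabets are finite, and $\MSO$ denotes monadic second-order logic on
words. The $\MSO$-definable properties of words with marked positions are
exactly the regular ones~\cite{Thomas}.

\begin{definition}[Polyregular and $\WRP$ maps~\cite{BHLY}]
A \emph{polyregular presentation} has finitely many copy names $c$, each with
an arity $k_c\ge1$. On an input $w$, fixed $\MSO$ formulas select \emph{atoms}
$(c,\bar x)$, where $\bar x$ is a $k_c$-tuple of positions, give each selected
atom a letter, and linearly order the selected atoms. The output lists their
letters in this order.

A \emph{$\WRP$ presentation} also gives each atom a \emph{rank}
$\kappa_c(\bar x)=b_c+\sum_r\rho_{c,r}(x_r)\in\Z^d$. Here $b_c$ is constant,
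and $\rho_{c,r}(x)$ is the total weight collected before position $x$ by a
deterministic finite automaton with transition weights in $\Z^d$, plus a
correction depending on the state and letter at $x$. The atoms are listed by
lexicographically increasing rank. The $\MSO$-defined order, called the
\emph{tie-order}, decides between equal ranks.
\end{definition}

Splitting the weights according to state and letter gives the following
property.
\begin{enumerate}[label=(R)]
\item\label{R} Each coordinate of $\kappa_c(\bar x)$ is a fixed integer
combination of $1$ and finitely many counts
$|\{z:w\models\psi(\bar x,z)\}|$, where $\psi$ is an $\MSO$ formula.
\end{enumerate}

A map \emph{realises} a function on Dyck paths if the two agree on every Dyck
path. In~\cite{BHLY} a presentation may have a regular domain. Selecting no
atoms outside that domain changes no defined value of a composite, so we take
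all maps to be total. They all fix the empty word.

Polyregular maps lie in $\WRP$, and a $\WRP$ map realises
$\zeta$~\cite[Theorem~1.1]{BHLY}. We also use the following structure theorem.

\begin{theorem}[Polyregular generators~\cite{Boj,BKL}]\label{thm:generators}
Polyregular maps are closed under composition. Apart from their value on the
empty word, they are exactly the composites of maps of three kinds:
\begin{enumerate}[label=(\roman*),nosep]
\item sequential maps, computed by deterministic one-way transducers with a
final output;
\item squaring, which writes $|w|$ copies of $w$ and marks position $i$ in the
$i$th copy;
\item iterated reversal, which reverses each maximal block that contains no
separator.
\end{enumerate}
\end{theorem}

\section{The hierarchy collapses at the third layer}\label{sec:collapse}

In this section, $n$ is the length of the input word $w$. By $\NC$ we mean
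DLOGTIME-uniform $\NC$, or equivalently alternating logarithmic time. A map $T$
fixing the empty word lies in $\FNC$ if $|T(w)|$ is polynomially bounded and
the predicate ``letter $i$ of $T(w)$ is $\gamma$'' is in $\NC$.

We use the standard closure properties of these classes~\cite{BIS,Immerman}.
The class $\NC$ contains the regular languages and arithmetic on polynomially
bounded integers. It is closed under Boolean operations and under
quantification, counting, and summation over polynomial ranges. The class
$\FNC$ is closed under composition.

Let $\mathcal L$ be first-order logic on words, with the relations $x<y$,
$x+y=z$, and $xy=z$ on positions, extended by \emph{regular quantifiers}. Such
a quantifier binds a tuple $\bar y$ in formulas $\varphi_1,\ldots,\varphi_m$.
It asserts that their vectors of truth values, listed as $\bar y$ increases
lexicographically, form a word in a fixed regular language.

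\begin{theorem}[Barrington--Immerman--Straubing~\cite{BIS}]\label{thm:BIS}
A language is in $\NC$ if and only if it is definable in $\mathcal L$.
\end{theorem}

The original statement uses the BIT predicate, which is first-order
interdefinable with addition and multiplication~\cite[Section~1.2]{Immerman};
see also~\cite{DE}. Apply the theorem to the letter predicate of $T\in\FNC$,
coding an output position by a tuple of input positions. We obtain
$\mathcal L$-formulas $\psi_\gamma(x_1,\ldots,x_k)$ such that, for $n\ge2$, the
formula $\psi_\gamma$ holds at the $i$th tuple in lexicographic order exactly
when $T(w)$ has the letter $\gamma$ at position $i$.

Define the \emph{table} $E_K(w)$ to be the word with one letter for each
$\bar x\in\{1,\ldots,n\}^K$, in lexicographic order. This letter records two
things. The first is the \emph{type} of $\bar x$, consisting of the letters
$w_{x_i}$ and the set $\{i:x_i=1\}$. The second is the truth value of every
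comparison $p\le q$, where $p$ and $q$ range over the terms $x_i$, $x_i+x_j$,
and $x_ix_j$.

\begin{lemma}[Evaluation on a table]\label{lem:evaluate}
For every $T\in\FNC$, there are $K$ and a polyregular map $g_0$ with
$T=g_0\circ E_K$.
\end{lemma}

\begin{proof}
Rename the bound variables of the $\psi_\gamma$ so that a quantifier in the
scope of $x_1,\ldots,x_j$ binds the next variables $x_{j+1},\ldots,x_{j'}$. Let
$K$ be the largest index used. We show by induction that the truth of each
subformula at $\bar x$ is an $\MSO$ property of the position of $\bar x$ in
$E_K(w)$.

Atomic formulas are read from the letter, and Boolean operations are
immediate. Consider a regular quantifier as above; ordinary quantifiers are a
special case. The tuples that agree with $\bar x$ in their first $j$
coordinates form a block of the table. The beginnings of these blocks are
recognised by $x_{j+1}=\cdots=x_K=1$. Within the block, the positions with
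$x_{j'+1}=\cdots=x_K=1$ list the values of the bound tuple in lexicographic
order. The quantifier imposes a regular condition on $\MSO$-definable labels of
these positions, so it is expressible in $\MSO$.

Let $g_0$ output $\gamma$ at every position where $x_{k+1}=\cdots=x_K=1$ and
$\psi_\gamma$ holds. When $n=1$, the table is a single letter that determines
$w$, and we let $g_0$ output $T(w)$ directly.
\end{proof}

\begin{lemma}[One zeta map builds the table]\label{lem:table}
There are polyregular maps $f$ and $g_1$ such that $f$ outputs only Dyck paths
and $E_K=g_1\circ\zeta\circ f$.
\end{lemma}

\begin{proof}
List the comparisons as $p_r\le q_r$, for $1\le r\le R$. For each pair
$(\bar x,r)$, create two \emph{markers}, numbered $0$ and $1$, of heights
\[
 2\bigl(b+p_r(\bar x)\bigr)\quad\text{and}\quad
 2\bigl(b+q_r(\bar x)\bigr)+1,\qquad\text{where }
 b=3n^2\Bigl(r+R\sum_{i=1}^Kx_in^{K-i}\Bigr).
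\]
All terms take values in $[1,2n^2]$. Hence the heights are distinct, and
sorting by height lists the pairs $(\bar x,r)$ lexicographically. Within a
pair, marker $0$ comes first exactly when $p_r(\bar x)\le q_r(\bar x)$. The
\emph{colour} of a marker consists of the type of $\bar x$, the index $r$, and
its number. A sequential transducer can therefore compute $E_K(w)$ from the
list of colours in order of height.

Identify the finitely many colours with positive integers. Let $f$ write
$(U^hD^h)^j$ for each marker of height $h$ and colour $j$, in lexicographic
order of $\bar x$, $r$, and number. It then writes one pyramid $U^HD^H$, where
$H=Cn^{K+2}$ exceeds every marker height. Each height is a polynomial in $n$
and $\bar x$ with nonnegative integer coefficients. A monomial counts tuples of
positions, each unrestricted or bounded by some $x_i$. Thus $f$ is polyregular.

In $\zeta(f(w))$, level $0$ contains only $U$'s. At a level $h\ge1$, a pyramid
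contributes $DU$ if it is taller than $h$, and $D$ if its height is $h$.
Because of the last pyramid, every level $1\le h<H$ ends in $DU$. A marker of
height $h$ and colour $j$ therefore creates, at level $h$, a maximal run of
$j+1$ letters $D$. All other maximal $D$-runs have length one. A sequential
transducer can thus read off the colours in order of height. Composing the two
transducers gives $g_1$.
\end{proof}

\begin{proposition}[Zeta normal form]\label{prop:collapse}
For every $k\ge3$, we have $\WRP^k=\FNC$, and every map in this class has the
form $g\circ\zeta\circ f$ stated in Theorem~\ref{thm:hierarchy}.
\end{proposition}

\begin{proof}
The two lemmas give the normal form, with $g=g_0\circ g_1$. Hence
$\FNC\subseteq\WRP^3\subseteq\WRP^k$. Conversely, the selection, labels, and
tie-order of a $\WRP$ map are regular conditions, and its ranks are obtained by
counting, by~\ref{R}. The output position of an atom is found by counting its
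predecessors. Thus $\WRP\subseteq\FNC$, and closure under composition gives
$\WRP^k\subseteq\FNC$.
\end{proof}

\section{A three-layer area--dinv swap}\label{sec:swap}

Area and dinv are computable in $\NC$, so it remains to construct a path with
prescribed statistics. We give a list of paths, indexed by a fixed number of
polynomially bounded integers, that attains every possible pair.

\subsection{Paths with prescribed area and dinv}

Fix $1\le\ell\le n$ and put $m=n-\ell$. Consider area sequences with values
$0,\ldots,\ell-1$ whose repeats, in some order, have the values
$x=(x_1,\ldots,x_m)$. Their area is $\binom\ell2+S$, where $S=\sum_jx_j$. The
value $i$ occurs $\beta_i=\alpha_i-1$ times in $x$. Define
\begin{align}
 \lo(x)&=\sum_i\binom{\alpha_i}2=m+|\{j<k:x_j=x_k\}|,\label{eq:lo}\\
 \hi(x)&=\lo(x)+\sum_{i=0}^{\ell-2}(\alpha_i-1)\alpha_{i+1}\notag\\
       &=m+|\{j<k:|x_j-x_k|\le1\}|+|\{j:x_j<\ell-1\}|.\label{eq:hi}
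\end{align}
The range in the next lemma also follows from Haglund's product formula for
these paths~\cite{Haglund}. We need explicit witnesses.

\begin{lemma}[Fixed multiplicities]\label{lem:interval}
The dinv values of these area sequences are exactly the integers in
$[\lo(x),\hi(x)]$. For $\ell\ge2$, each value is attained as follows. Choose
$0\le h\le\ell-2$, $0\le u<\alpha_{h+1}$, and $0\le v<\alpha_h$. With exponents
denoting repetition, take the sequence
\[
 0^{\alpha_0}\cdots(h-1)^{\alpha_{h-1}}\;
 h\,(h+1)^u\,h^{\alpha_h-1-v}\,(h+1)\,h^v\,(h+1)^{\alpha_{h+1}-1-u}.
\]
If $h<\ell-2$, insert
$(h+2)(h+3)\cdots(\ell-1)\,(\ell-1)^{\beta_{\ell-1}}\cdots(h+2)^{\beta_{h+2}}$
immediately after the first $h+1$.
\end{lemma}

\begin{proof}
We have $\dinv=\lo(x)+\sum_iI_i$, where $I_i$ counts the pairs in which an
entry $i+1$ precedes an entry $i$. The first $i$ precedes every $i+1$, so
$0\le I_i\le(\alpha_i-1)\alpha_{i+1}$. This gives the bounds and settles
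$\ell=1$. The displayed construction is an area sequence in which $I_i$ is zero
for $i<h$ and maximal for $i>h$. The remaining term $I_h=u(\alpha_h-1)+v$ takes
every value from zero to its maximum.
\end{proof}

Now fix $S$ as well, and let $\mathcal X$ be the set of vectors in
$\{0,\ldots,\ell-1\}^m$ with sum $S$. If $S=0$ or $S=m(\ell-1)$, it has one
element. In the other cases we find a minimiser of $\lo$ with a short
description.

\begin{lemma}[A minimiser cut out by a line]\label{lem:line}
Suppose that $0<S<m(\ell-1)$. Some minimiser of $\lo$ on $\mathcal X$ has
multiplicities
\[
 \beta_i=\max\Bigl(0,\Bigl\lceil\frac{c-qi}p\Bigr\rceil\Bigr)+\mathbf 1_E(i),
 \qquad
 E=\{i_0\}\cup\Bigl\{i\notin[i_1,i_2]:\frac{c-qi}p\in\N\Bigr\},
\]
for integers $p\ge1$, $q$, $c$, $i_0$, $i_1$, $i_2$ of absolute value at most
$2n^2$.
\end{lemma}

\begin{proof}
Represent $\beta$ by its \emph{diagram}, the set of cells $(i,y)$ with
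$0\le y<\beta_i$ in the strip $\{0,\ldots,\ell-1\}\times\N$. The sum of these
cells is $(S,Y)$, where $Y=\sum_i\binom{\beta_i}2=\lo(x)-m$. We must minimise
$Y$.

\smallskip\noindent\emph{A supporting line.}
Take the convex hull of the sums of all diagrams with $m$ cells. Choose an edge
of its lower boundary whose horizontal projection $[S_0,S_1]$ satisfies
$S_0\le S<S_1$. This edge minimises a form $e(i,y)=qi+py$ with $p\ge1$ and
$\gcd(p,q)=1$. Let $e_{\min}$ be the minimum.

The $m$-element subsets of the strip with least total $e$ consist of all cells
with $e<c$ and any $r$ of the cells with $e=c$, for some $c$ and $r\ge1$. As
$p>0$, these subsets are diagrams, so they are precisely the diagrams whose
sums lie on the edge. Write the cells with $e=c$ as $z_0,\ldots,z_g$, where
$z_{j+1}-z_j=(p,-q)$. Since $S_0<S_1$, we have $1\le r\le g$. Each $z_j$ belongs
to a diagram with $m$ cells, so its second coordinate is less than $m$. Hence
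$p<\ell$, $|q|<m$, and $|c|\le2n^2$.

\smallskip\noindent\emph{Moving along the edge.}
Start with the choice $z_0,\ldots,z_{r-1}$. Move its last cell one place at a
time to $z_g$, then the preceding cell to $z_{g-1}$, and so on. The first
coordinate of the sum goes from $S_0$ to $S_1$ in steps of $p$. Stop when it
equals $S-s$ with $0\le s<p$, and let $z_j$ be the cell about to move. Replace
it by
\[
 z=z_j+(s,-\lfloor qs/p\rfloor).
\]
This cell lies on or above the segment from $z_j$ to $z_{j+1}$, so it is in the
strip. Also $0\le e(z)-c<p$, so $z$ is the lowest cell of its column with
$e\ge c$. If $s=0$ then $z=z_j$, and if $s>0$ then $e(z)>c$. In both cases $z$
differs from the other chosen cells.

We obtain a diagram with sum $(S,Y)$ and $qS+pY<e_{\min}+p$. Any diagram with
$m$ cells and sum $(S,Y')$ satisfies $qS+pY'\ge e_{\min}$, and hence $Y'\ge Y$.
Finally, the chosen cells on the line other than $z$ form an initial and a
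final segment of $z_0,\ldots,z_g$. This gives the stated formula, with $i_0$
the column of $z$.
\end{proof}

Let $x^0\in\mathcal X$ be this minimiser in weakly increasing order, or the
only element of $\mathcal X$ in the two extreme cases. Let $x^*\in\mathcal X$
be the balanced vector $x^*_j=\lfloor(S+j-1)/m\rfloor$. Write $y_+=\max(y,0)$,
and put $u_j=(x^*_j-x^0_j)_+$, $v_j=(x^0_j-x^*_j)_+$, and
$M=\sum_ju_j=\sum_jv_j\le n^2$. For $0\le t\le M$, define
\begin{equation}\label{eq:chain}
 x^t_j=x^0_j+\min\Bigl(u_j,\bigl(t-\textstyle\sum_{i<j}u_i\bigr)_+\Bigr)
            -\min\Bigl(v_j,\bigl(t-\textstyle\sum_{i<j}v_i\bigr)_+\Bigr).
\end{equation}
These vectors lie in $\mathcal X$, and $x^M=x^*$. At each step one coordinate
rises by one and another falls by one.

\begin{lemma}[The intervals leave no gap]\label{lem:chain}
If $\lo(x)\le d\le\hi(x)$ for some $x\in\mathcal X$ and integer $d$, then
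$\lo(x^t)\le d\le\hi(x^t)$ for some $t$.
\end{lemma}

\begin{proof}
All coordinates of $x^*$ are within one of each other. Exactly
$(S-m(\ell-2))_+$ of them equal $\ell-1$, which is the least possible number.
By~\eqref{eq:hi}, $x^*$ maximises $\hi$ on $\mathcal X$. Hence
$\lo(x^0)\le d\le\hi(x^M)$.

Two coordinates that are equal in $x^{t+1}$ differ by at most one in $x^t$,
unless they are the two that moved. By~\eqref{eq:lo} and~\eqref{eq:hi},
$\lo(x^{t+1})\le\hi(x^t)+1$. The largest $t$ with $\lo(x^t)\le d$ therefore has
$d\le\hi(x^t)$.
\end{proof}

\subsection{The swap and the question of bijectivity}

\begin{proposition}[Prescribed statistics in $\FNC$]\label{prop:construct}
There is a map in $\FNC$ that, given $n$, $A$, and $d$ in unary, outputs a path
in $\D_n$ of area $A$ and dinv $d$ whenever one exists.
\end{proposition}

\begin{proof}
Assume $n\ge1$. A tuple $(\ell,p,q,c,i_0,i_1,i_2,t,h,u,v)$ of integers in
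$[-2n^2,2n^2]$ specifies a candidate. Put $m=n-\ell$ and $S=A-\binom\ell2$, form
$x^0$ from the formula in Lemma~\ref{lem:line}, form $x^t$ by~\eqref{eq:chain},
and apply Lemma~\ref{lem:interval} to $x^t$. In the extreme cases of $S$ use
$x^0=x^*$, and for $\ell=1$ use the area sequence $0^n$. Discard the tuple if a
parameter is outside its allowed range or if $\beta$ does not describe an
element of $\mathcal X$. By the three lemmas, if the required path exists, then
some candidate has area $A$ and dinv $d$.

Each entry of a candidate is computed by a fixed number of arithmetic
operations, sums, and counts over polynomial ranges. Indeed, $x^0_j$ is the
least $i$ with $\beta_0+\cdots+\beta_i\ge j$, the multiplicities of $x^t$ are
counts, and the area sequence is a list of $O(n)$ runs of known lengths, in
which an entry is located by prefix sums. So in $\NC$ we can test the
statistics of all candidates and select the lexicographically least successful
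tuple. Its path has its $j$th $U$ at position $2j-1-a_j$.
\end{proof}

\begin{corollary}[Three layers suffice]\label{cor:upper}
The class $\WRP^3$ contains an area--dinv swap. It contains an area--bounce
swap if and only if some map in $\FNC$ computes $\bounce(P)$ in unary for every
Dyck path $P$.
\end{corollary}

\begin{proof}
Given $P\in\D_n$, apply Proposition~\ref{prop:construct} with $A=\dinv(P)$ and
$d=\area(P)$. The path exists because $C_n(q,t)=C_n(t,q)$. The resulting map
lies in $\FNC=\WRP^3$.

If bounce is computable in $\FNC$, construct $Q$ with $\area(Q)=\area(P)$ and
$\dinv(Q)=\bounce(P)$, which again exists by symmetry, and output $\zeta(Q)$.
This is an area--bounce swap by~\eqref{eq:zeta}. Conversely, such a swap $F$
gives $\bounce(P)=\area(F(P))$.
\end{proof}

Our swap depends only on the semilength and the two statistics, so it is not
injective. The standard ranking method~\cite{Wilf} shows what a lower bound for
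bijections would entail.

\begin{proposition}[A barrier for bijections]\label{prop:barrier}
If $\WRP^3$ contains no bijective area--dinv swap, then $\NC\ne\mathsf P$.
\end{proposition}

\begin{proof}
In $\zeta(P)$, the block at level $0$ is $U^{\alpha_0}$. The block at level
$r\ge1$ begins with $D$ and has $\alpha_{r-1}$ letters $D$ and $\alpha_r$
letters $U$. One pass over $\zeta(P)$ with a fixed number of polynomially
bounded counters therefore finds the blocks. It computes
$\area(P)=\sum_rr\alpha_r$ and $\dinv(P)=\area(\zeta(P))$, and it can check the
Dyck condition. The blocks also recover $P$ in polynomial time, by inserting
the entries of its area sequence one value at a time.

Thus the words $\zeta(P)$, for $P\in\D_n$ with given statistics $(A,d)$, are
those accepted by a deterministic automaton that can be built in polynomial
time. Counting paths in it ranks and unranks these words lexicographically in
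polynomial time. Send the $j$th path with statistics $(A,d)$ to the $j$th path
with statistics $(d,A)$. This is a polynomial-time bijective swap. If
$\NC=\mathsf P$, it lies in $\FNC=\WRP^3$.
\end{proof}

\section{Polynomial keys for thin pipelines}\label{sec:keys}

We turn to the lower bounds. In this section, \emph{definable} means definable
in Presburger arithmetic $(\Z,+,<)$. The variable $t$ ranges over a definable
set $\Theta\subseteq\Z^p$. A nonnegative function of $t$ is \emph{subquadratic}
if, for every $\delta>0$, it is at most $\delta\|t\|^2+C_\delta$ for some
constant $C_\delta$.

\subsection{First ingredient: Presburger sets and counts}

We use Woods' theorem~\cite[Theorem~1.10]{Woods} in the following form. If
$A\subseteq\Theta\times\Z^m$ is definable and has finite fibres $A_t$, then
$\Theta$ has a finite definable partition on each part of which $|A_t|$ is a
polynomial in $t$ with rational coefficients. The next lemma is
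\cite[Lemma~7.5]{BHLY} with a weaker growth hypothesis and the same proof.

\begin{lemma}[Subquadratic counts]\label{lem:count}
If, in addition, $|A_t|$ is subquadratic, then $t\mapsto|A_t|$ is definable.
\end{lemma}

\begin{proof}
Each part is a finite union of sets $\{b+\sum_ik_is_i:k_i\in\N\}$~\cite{GS}. On
such a set the count is a polynomial in $\bar k$. If its degree were at least
two, it would grow at least quadratically along an integer ray in the positive
orthant, while $\|t\|$ grows at most linearly. So it is affine in $\bar k$, and
its graph is definable.
\end{proof}

\begin{lemma}[One-variable decomposition]\label{lem:cells}
Let $A\subseteq\Theta\times\Z$ be definable, with finite fibres and a definable
colouring by finitely many colours. There are $K\ge1$ and a finite definable
partition of $\Theta$ with the following property. On each part there are
integer-valued functions $f_0\le\cdots\le f_r$, affine over $\Q$ and constant
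modulo $K$, such that $A_t\subseteq(f_0(t),f_r(t)]$. For
$x\in(f_{i-1}(t),f_i(t)]$, membership in $A_t$ and colour depend only on $i$
and $x\bmod K$.
\end{lemma}

\begin{proof}
By quantifier elimination, the colour classes are Boolean combinations of
linear inequalities and congruences with a common modulus $K$. An inequality
involving $x$ has the form $x\le f(t)$ or $x>f(t)$, where $f$ is the floor of a
rational affine function. Fix $t$ modulo a sufficiently divisible integer, so
that each $f$ is affine and constant modulo $K$. Then fix the order of the
$f$'s and the truth values of the inequalities not involving $x$. The two
unbounded intervals contain no point of $A_t$, since $A_t$ is finite.
\end{proof}

\subsection{Second ingredient: nested families of words}

A long intermediate word need not have a Presburger description in terms of its
ordinary positions. We name its positions by integer tuples instead.

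\begin{definition}[Nested family]
A family of words $(y_t)_{t\in\Theta}$ is \emph{nested} if there is a definable
set $\Lambda\subseteq\Theta\times\Z^m$, with finite fibres and a definable
labelling by letters, such that $y_t$ lists the labels of $\Lambda_t$ in
lexicographic order. The points of $\Lambda_t$ are the \emph{addresses} of the
positions of $y_t$.
\end{definition}

\begin{lemma}[$\MSO$ conditions on a nested family]\label{lem:mso}
Let $(y_t)$ be nested and let $\varphi$ be an $\MSO$ formula. Then
$y_t\models\varphi(x_1,\ldots,x_k)$ is a definable condition on $t$ and the
addresses of $x_1,\ldots,x_k$.
\end{lemma}

\begin{proof}
We first show that, if the labels lie in a finite monoid, then the product of
$y_t$ is a definable function of $t$. For $m=1$, apply Lemma~\ref{lem:cells},
giving integers outside $\Lambda_t$ the identity as label. On each part, each
interval spells a prefix of a fixed periodic word. The product of that prefix
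is eventually periodic in its length, and hence definable. For $m>1$, regard
the first $m-1$ coordinates as parameters and multiply out the last one. This
gives a nested family with $m-1$ coordinates and the same product, so induction
applies.

Now take a deterministic automaton for $\varphi$ on marked words, and regard
the addresses of $x_1,\ldots,x_k$ as parameters. Label each address by the
transition map of its marked letter. The product of these labels decides
$\varphi$.
\end{proof}

\begin{lemma}[Preservation of nested families]\label{lem:preserve}
Let $(y_t)$ be nested.
\begin{enumerate}[label=(\alph*),nosep]
\item If $g$ is polyregular, then $(g(y_t))$ is nested.
\item If $T\in\WRP$ and $|y_t|$ is subquadratic, then $(T(y_t))$ is nested.
\end{enumerate}
\end{lemma}

Part~(b) puts no bound on the length of the output.

\begin{proof}
(a) It suffices to treat the generators in Theorem~\ref{thm:generators}. For a
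sequential map, give the $r$th letter emitted at address $x$ the address
$(0,x,r)$, and the $r$th letter of the final output the address $(1,\bar0,r)$.
For squaring, use pairs $(x,x')$ of addresses. For iterated reversal, replace
$x$ by $(x^\circ,-x)$, where $x^\circ$ is the first address in the block of $x$
and each separator is its own block. The new addresses and labels are definable
by Lemma~\ref{lem:mso}.

(b) Define a map $g$ as follows. For each atom selected by $T$ on $w$, in
tie-order, it writes a header recording the copy name and label, followed by a
copy of $w$ in which the coordinates of the atom are marked. This map is
polyregular, with one more position variable than $T$. By~(a), $(g(y_t))$ is
nested.

Let $x$ be the address of a header. By~\ref{R}, each coordinate of the rank of
its atom is an integer combination of $1$ and counts of positions in the
following copy that have an $\MSO$ property. These properties are definable by
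Lemma~\ref{lem:mso}. Each count is at most $|y_t|$, so it is subquadratic in
$(t,x)$. By Lemma~\ref{lem:count}, the rank is a definable function
$\kappa(t,x)$. The addresses $(\kappa(t,x),x)$ exhibit $(T(y_t))$ as a nested
family.
\end{proof}

\subsection{Combining the ingredients: the last layer}

\begin{theorem}[Polynomial strands]\label{thm:strands}
Let $(P_t)$ be a nested family of Dyck paths whose semilength $n(t)$ is affine
in $t$. Let $T$ be a thin pipeline that sends each $\D_n$ into itself. Then
$\Theta$ has a finite definable partition such that each part has a finite list
of \emph{strands} $s$, each consisting of
\begin{itemize}[nosep]
\item a letter $\gamma_s\in\{U,D\}$;
\item a length $L_s(t)\in\N$, affine in $t$ over $\Q$;
\item a polynomial $p_s\in\Q[t,i]$.
\end{itemize}
For every $t$ in the part, the \emph{keys} $p_s(t,i)$, over all $s$ and
$1\le i\le L_s(t)$, are distinct. Listing the pairs $(s,i)$ by increasing key
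and reading their letters gives $T(P_t)$.
\end{theorem}

\begin{proof}
Write $T=T_k\circ\cdots\circ T_1$. By thinness, the inputs of
$T_1,\ldots,T_{k-1}$ have subquadratic length. Repeated use of
Lemma~\ref{lem:preserve}(b) shows that the inputs of $T_k$ form a nested
family.

Encode an atom of $T_k$ by its copy name and the addresses of its coordinates,
padded to a common length. Selection, labels, and tie-order are definable by
Lemma~\ref{lem:mso}. There are exactly $2n(t)$ selected atoms. By
Lemma~\ref{lem:count}, the number of predecessors of an atom in the tie-order
is therefore definable. Hence the $j$th atom in that order is a definable
function of $(t,j)$, for $1\le j\le2n(t)$.

By~\ref{R}, Lemma~\ref{lem:mso}, and Woods' theorem, the pairs $(t,j)$ have a
finite definable partition on each part of which the label is constant and the
rank coordinates $\kappa_1,\ldots,\kappa_d$ are polynomials in $\Q[t,j]$.
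Choose $B\in\Z[t]$ with $B(t)>2n(t)+2\max_{r,j}|\kappa_r(t,j)|$ on $\Theta$. The
integers
\[
 \kappa_1B^d+\kappa_2B^{d-1}+\cdots+\kappa_dB+j
\]
are distinct and are ordered as the tuples $(\kappa_1,\ldots,\kappa_d,j)$ are.
They therefore give the output order.

Finally, colour $(t,j)$ by its part and apply Lemma~\ref{lem:cells}. Each
interval splits into $K$ progressions $j=f(t)+Ki$, $1\le i\le L(t)$, with $f$
and $L$ affine. Substituting for $j$ gives the strands.
\end{proof}

\section{Limit shapes and the no-swap theorem}\label{sec:shape}

For $P\in\D_n$, define its \emph{profile} $\eta_P\colon[0,2]\to\R$ by letting
$n\,\eta_P(j/n)$ be the height after $j$ steps and interpolating linearly.
Profiles are $1$-Lipschitz. Pairing each $U$ with its matching $D$ gives
\begin{equation}\label{eq:integral}
 \int_0^2\eta_P=\frac{2\area(P)+n}{n^2}.
\end{equation}
Call a continuous function on a compact interval \emph{polygonal} if it has
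finitely many linear pieces, all of slope $-1$, $0$, or $1$. Its \emph{flat
length} is the total length of the pieces of slope $0$.

\subsection{Thin pipelines give rational flat length}

For a nonconstant $R\in\Q[x]$ and a positive $\lambda\in\Q$, let
$\mu_{R,\lambda}(v)$ be the Lebesgue measure of
$\{x\in[0,\lambda]:R(x)\le v\}$. This function is continuous and nondecreasing.
We give it the values $0$ at $-\infty$ and $\lambda$ at $+\infty$.

\begin{lemma}[Constant combinations are rational]\label{lem:trace}
If an integer combination of functions $\mu_{R,\lambda}$ equals a constant $b$
on a nonempty open interval, then $b\in\Q$.
\end{lemma}

\begin{proof}
Shrink the interval to avoid the critical values of each $R$ and the values
$R(0)$ and $R(\lambda)$. Each sublevel set is then a union of a fixed number of
intervals. Their endpoints are $0$, $\lambda$, or analytic functions $\xi(v)$
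with $R(\xi(v))=v$. Hence
\[
 b=b_0+\sum_jm_j\xi_j(v),\qquad b_0\in\Q,\quad m_j\in\Z,\quad
 R_j(\xi_j(v))=v.
\]
Within the field of meromorphic functions on the interval, the $\xi_j$ generate
a finite extension $F$ of $\R(v)$. The normalised trace
$[F:\R(v)]^{-1}\operatorname{Tr}_{F/\R(v)}$ is linear and fixes constants. It
sends each element to the mean of the roots of its minimal polynomial.

The polynomial $R_j(X)-v$ is irreducible in $\R[X,v]$, and hence over $\R(v)$
by Gauss's lemma. Its leading coefficient in $X$ is rational and its other
coefficients lie in $\Q[v]$. So the mean of its roots lies in $\Q[v]$. Applying
the normalised trace to the displayed identity gives $b\in\Q[v]\cap\R=\Q$.
\end{proof}

\begin{theorem}[Rational flat length]\label{thm:flat}
Let $(P_n)$ be a nested family with $P_n\in\D_n$, and let $T$ be a thin
pipeline that sends each $\D_n$ into itself. Suppose that, along an infinite
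set of $n$, the profiles of $T(P_n)$ converge uniformly to a polygonal function
$\eta$. Then the flat length of $\eta$ is rational.
\end{theorem}

\begin{proof}
Different strands may have keys on very different scales. We separate the
scales and apply Lemma~\ref{lem:trace} to each.

\smallskip\noindent\emph{Clusters of strands.}
Pass to an infinite set of $n$ within one part from Theorem~\ref{thm:strands}.
Write $L_s(n)=\lambda_sn+O(1)$. The $\lambda_s$ are nonnegative rationals with
sum $2$. Strands with $\lambda_s=0$ contribute $O(1)$ letters and do not affect
the estimates below, so we ignore them. For every other strand, $p_s$ depends
on $i$, since its keys are distinct.

Expand $p_s(n,nx)$ in powers of $n$. Let $e_s$ be the largest exponent whose
coefficient $R_s\in\Q[x]$ is nonconstant. Uniformly for bounded $x$,
\[
 p_s(n,nx)=c_s(n)+n^{e_s}\bigl(R_s(x)+O(1/n)\bigr),
\]
where $c_s$ has only monomials of degree greater than $e_s$. Put
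$\mu_s=\mu_{R_s,\lambda_s}$. Whenever $v_n\to v\in[-\infty,\infty]$, continuity
of $\mu_s$ gives
\begin{equation}\label{eq:mass}
 |\{1\le i\le L_s(n):p_s(n,i)\le c_s(n)+v_nn^{e_s}\}|=n\mu_s(v)+o(n).
\end{equation}
Group the strands into \emph{clusters} according to the pair $(c_s,e_s)$. For a
cluster $C$, define
\[
 X_C=\sum_{s\in C}\mu_s,\qquad
 Y_C=\sum_{s\in C,\ \gamma_s=U}\mu_s-\sum_{s\in C,\ \gamma_s=D}\mu_s,\qquad
 \lambda_C=\sum_{s\in C}\lambda_s.
\]

\smallskip\noindent\emph{Other clusters are locally constant.}
Fix a cluster $C$ with pair $(c,e)$, and put $\tau_n(v)=c(n)+vn^e$. For
$s\notin C$, consider the limit in $[-\infty,\infty]$ of
\[
 \frac{\tau_n(v)-c_s(n)}{n^{e_s}}=\frac{c(n)-c_s(n)+vn^e}{n^{e_s}}.
\]
If $e<e_s$, the limit does not depend on $v$. If $e=e_s$, then $c-c_s$ is
nonzero of degree greater than $e$, and the same is true. If $e>e_s$, exclude
the one value of $v$ for which the coefficient of $n^e$ in the numerator
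vanishes. For all other $v$ the limit is infinite, with constant sign on each
side of the excluded value.

Removing finitely many values of $v$ thus leaves open intervals $I$ on which
all these limits are constant. By~\eqref{eq:mass}, there are constants $x_I$
and $y_I$ such that, for $v\in I$, the prefix of $T(P_n)$ with keys at most
$\tau_n(v)$ has length $n(X_C(v)+x_I)+o(n)$ and height $n(Y_C(v)+y_I)+o(n)$.
Therefore
\begin{equation}\label{eq:translate}
 \eta\bigl(X_C(v)+x_I\bigr)=Y_C(v)+y_I\qquad(v\in I).
\end{equation}
Moreover, for $v<v'$ in $I$, all but $o(n)$ of the letters with keys between
$\tau_n(v)$ and $\tau_n(v')$ belong to $C$.

\smallskip\noindent\emph{Dividing the limit shape among the clusters.}
Let $J_{C,I}=X_C(I)+x_I\subseteq[0,2]$. These intervals have disjoint
interiors. Indeed, an overlap would give a factor of $T(P_n)$ of length
$\Omega(n)$ lying in both ranges of keys. For two intervals of one cluster,
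those ranges are disjoint. For two different clusters, all but $o(n)$ letters
of the factor would belong to each cluster. Both cases are impossible. The
lengths of the $J_{C,I}$ sum to $\sum_C\lambda_C=2$, so they cover $[0,2]$ up
to finitely many points.

By~\eqref{eq:translate}, the continuous curve $v\mapsto(X_C(v),Y_C(v))$ is
obtained by joining translates of the graph of $\eta$ over the intervals
$J_{C,I}$. It is thus the graph of a polygonal function $\eta_C$ on
$[0,\lambda_C]$. The flat length of $\eta$ is the sum of the flat lengths of
the $\eta_C$.

\smallskip\noindent\emph{Rational corners.}
Suppose that a linear piece of $\eta_C$ lies on the line $y=\sigma x+b$, where
$\sigma\in\{-1,0,1\}$. Then $Y_C-\sigma X_C=b$ on an open interval of $v$, so
$b\in\Q$ by Lemma~\ref{lem:trace}. Every corner of $\eta_C$ is therefore the
intersection of two nonparallel rational lines. The endpoints $0$ and
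$\lambda_C$ are rational too. Hence each $\eta_C$ has rational flat length.
\end{proof}

\subsection{A swap gives irrational flat length}

Paths with $\area+\dinv=\binom n2$ are determined by their area;
see~\cite{LLL} and \cite[Lemma~8.3]{BHLY}. We need an approximate version of
this fact.

\begin{lemma}[Stability near deficit zero]\label{lem:stable}
Let $0<\theta<1$. Suppose that, along an infinite set of $n$, paths
$Q_n\in\D_n$ satisfy
\[
 \area(Q_n)=\tfrac12(1-\theta^2)n^2+o(n^2),\qquad
 \dinv(Q_n)=\tfrac12\theta^2n^2+o(n^2).
\]
Then the profiles of $Q_n$ and $\zeta(Q_n)$ converge uniformly to
\[
 \eta^{(1)}(x)=\min(x,\,1-\theta,\,2-x)\quad\text{and}\quad
 \eta^{(2)}(x)=\min(x-2+2\theta,\,2-x)_+,
\]
respectively. These functions have flat lengths $2\theta$ and $2-2\theta$.
\end{lemma}

\begin{proof}
Let $(a_i)$ be the area sequence of $Q_n$, with values $0,\ldots,\ell-1$. For
each $j$, exactly $a_j$ records have smaller value, and they all precede $j$.
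So $\binom n2-\area(Q_n)-\dinv(Q_n)$, which is $o(n^2)$, counts the pairs $i<j$
such that either $a_i\ge a_j+2$, or $a_i<a_j$ and $i$ is a repeat. A repeat of
value $a$ forms such a pair with every record of value at least $a+2$,
whichever comes first. Consequently,
\begin{equation}\label{eq:repeats}
 \sum_{i\text{ a repeat}}(\ell-a_i)=o(n^2).
\end{equation}
It follows that
\[
 \area(Q_n)=\binom\ell2+(n-\ell)\ell+o(n^2)
           =\tfrac12\bigl(n^2-(n-\ell)^2\bigr)+o(n^2),
\]
so $\ell/n\to1-\theta$. As the greatest height of $Q_n$ is $\ell$, we obtain
$\eta_{Q_n}\le\eta^{(1)}+o(1)$ uniformly.

Fix $0<\delta<1-\theta$ and put $r=\ell-\lceil\delta n\rceil$.
By~\eqref{eq:repeats}, only $o(n)$ repeats have value less than $r$. The blocks
of $\zeta(Q_n)$ at levels $i<r$ form a prefix of length at least $2r-1$. Within
block $i$ the height is at most $\alpha_{i-1}+\alpha_i$, where
$\alpha_{-1}=0$, and this is $o(n)$ uniformly for $i<r$. The profile is
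$1$-Lipschitz and vanishes at $2$, so it is at most
$\eta^{(2)}+2\delta+o(1)$. Since $\delta$ is arbitrary,
$\eta_{\zeta(Q_n)}\le\eta^{(2)}+o(1)$ uniformly.

By~\eqref{eq:integral} and~\eqref{eq:zeta}, the integrals of the two profiles
tend to $1-\theta^2=\int\eta^{(1)}$ and $\theta^2=\int\eta^{(2)}$. Together
with the upper bounds, this gives convergence in $L^1$. For $1$-Lipschitz
functions, that implies uniform convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $n\ge2$, put $a=\lfloor n/2\rfloor$, $b=\lceil n/2\rceil$, and
$V_n=U^a(UD)^bD^a$. Its area sequence is $0,1,\ldots,a-1$ followed by $b$
copies of $a$. Hence $\zeta(V_n)=(UD)^aU^bD^b$, and
\[
 \area(V_n)=\binom a2+ab=\tfrac38n^2+O(n),\qquad
 \dinv(V_n)=\binom b2=\tfrac18n^2+O(n).
\]
Both $(V_n)$ and $(\zeta(V_n))$ are nested, with ordinary positions as
addresses. If $\stat=\dinv$, put $P_n=V_n$ and $Q_n=T(P_n)$. If
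$\stat=\bounce$, put $P_n=\zeta(V_n)$ and $Q_n=\zeta^{-1}(T(P_n))$.

Suppose that the theorem fails. Then the error at $P_n$ is $o(n^2)$ along an
infinite set of $n$. In both cases, using~\eqref{eq:zeta} for bounce,
\[
 \area(Q_n)=\tfrac18n^2+o(n^2),\qquad \dinv(Q_n)=\tfrac38n^2+o(n^2).
\]
Lemma~\ref{lem:stable} applies with $\theta=\sqrt3/2$. The profiles of $T(P_n)$
therefore converge to a polygonal function of flat length $\sqrt3$ in the first
case and $2-\sqrt3$ in the second. This contradicts Theorem~\ref{thm:flat}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hierarchy}]
Pipelines with at most two layers are thin, so Theorem~\ref{thm:lower} and
Corollary~\ref{cor:upper} give Theorem~\ref{thm:main}. In particular,
$\WRP^2\ne\WRP^3$. Also $\WRP\ne\WRP^2$, because $\WRP$ is not closed under
composition~\cite[Section~4.6]{BHLY}. The rest is
Proposition~\ref{prop:collapse}.
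\end{proof}

\section{A second separation: inverse zeta is not thin}\label{sec:inverse}

For $\zeta^{-1}$ we use another property of polynomial strands: their merge can
make only boundedly many large oscillations. The test paths are rows of
pyramids, as in \cite[Section~9]{BHLY}.

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
For $r\ge2$, let $Z_r=(U^rD^r)^r$. Reading off the levels gives
\[
 \zeta(Z_r)=U^r(DU)^{r(r-1)}D^r=U^{r-1}(UD)^{r^2-r+1}D^{r-1}.
\]
Suppose that a thin pipeline realises $\zeta^{-1}$. Apply
Theorem~\ref{thm:strands} to the nested two-parameter family $U^a(UD)^bD^a$.
There is then a constant $K$ such that every $Z_r$ is obtained by sorting at
most $K$ strands, whose keys are polynomials in $i$ of degree at most $K$. Cut
the strands at the real critical points of their polynomials, reindex the
pieces, reversing them if necessary, and enlarge $K$. We may assume that each
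strand has keys $p_s(1),\ldots,p_s(L_s)$, with $L_s\ge1$ and $p_s$ strictly
increasing on the real interval $[1,L_s]$.

For $v\in\R$, put
\[
 \phi_s(v)=\max\bigl(\{1\}\cup\{x\in[1,L_s]:p_s(x)\le v\}\bigr),\qquad
 \Phi=\sum_{\gamma_s=U}\phi_s-\sum_{\gamma_s=D}\phi_s.
\]
The number of keys of $s$ that are at most $v$ differs from $\phi_s(v)$ by at
most one. So $\Phi(v)$ is within $K$ of the height of the prefix of $Z_r$ with
keys at most $v$. That height goes from $0$ to $r$ and back $r$ times. For
$r>2K$, the set $\{v:\Phi(v)>r/2\}$ therefore has at least $r$ connected
components.

On the other hand, this set is defined by one of finitely many first-order
formulas over the real field. The parameters are $r$, the $L_s$, and the
coefficients of the $p_s$. By Tarski--Seidenberg quantifier
elimination~\cite{BCR}, the set is a Boolean combination of boundedly many sign
conditions on polynomials in $v$ of bounded degree. Its number of components is
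thus bounded independently of $r$, a contradiction.
\end{proof}

\section{Related work and open problems}\label{sec:related}

Explicit bijective swaps have recently been constructed by
Hawkes~\cite{Hawkes} and by Baek, Hwang, La, and Yang~\cite{BHLY2}, both through
the Garsia--Milne involution principle. Theorem~\ref{thm:lower} shows that no
thin pipeline realises either bijection. Our upper bound uses the symmetry of
$C_n(q,t)$ and does not reprove it. It needs only the symmetry of the set of
attained pairs, for which Ayyer and Sundaravaradan~\cite{AS} gave a
combinatorial proof.

The convex hull in Lemma~\ref{lem:line} is a version, for a strip, of the
corner cut polyhedron of Onn and Sturmfels~\cite{OS}. Lemmens~\cite{Lemmens}
proved that every lattice point of the planar corner cut polyhedron is a sum of
distinct cells. Our lemma is a statement of the same kind, with a witness
described by six integers.

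On the logical side, Pakhomov and Zapryagaev~\cite{PZ} proved that every
Presburger-definable linear order embeds definably in a lexicographic order.
This is closely related to Lemma~\ref{lem:preserve}, which we derived instead
from the polyregular generators. Dawar and Evans~\cite{DE} used results on
string interpretations to simplify the regular quantifiers that describe $\NC$.

\paragraph{Open problems.}
\begin{enumerate}[label=(\arabic*)]
\item Does $\WRP^3=\FNC$ contain a bijective area--dinv swap? Three layers
would be optimal by Theorem~\ref{thm:main}, and further layers cannot help.
\item Is bounce, or $\zeta^{-1}$, computable in $\FNC$ on Dyck paths? By our
results, the least number of layers for an area--bounce swap, and for
$\zeta^{-1}$, is either three or infinite.
\item What is the least $c$ for which some pipeline realises an area--dinv swap
with all intermediate words of length $O(n^c)$? We have shown that
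$2\le c<\infty$.
\end{enumerate}

\end{document}
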